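# DECIDING HOMEOMORPHISM OF SUBSTITUTION TILING SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an algorithm that decides whether two one-dimensional substitution tiling spaces are homeomorphic. Flow equivalence of primitive substitution subshifts and homeomorphism of one-dimensional expanding attractors are decidable as well. The algorithm works in every dimension for spaces of tilings under rigid motions whose relative orientation group is irreducible, as for the Penrose and pinwheel tilings. Such spaces are homeomorphic only if they are conjugate up to a similarity. Topological conjugacy is decidable in every dimension, with no condition on orientations.

## I. Notation and main results

Let $G$ be either the group of translations of $\mathbb R^d$ or the group $G_E$ of all orientation preserving isometries. For $d=1$ the two coincide. Every similarity normalizes $G$. We write $e$ for the identity, $\tau_v$ for translation by $v$, $B_r(p)$ for an open ball, and $B_r=B_r(0)$.

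Fix finitely many colored "prototiles" $t_a$, each a compact set that is the closure of its nonempty interior. Each comes with a finite group $H_a\subset G$ of symmetries fixing the origin. A "tile" is a copy $gt_a$ with $g\in G$, where $gt_a=g't_a$ means $g^{-1}g'\in H_a$. We call $g$ a "frame" of this tile, and of any tiling containing it, and we call $g(0)$ its "center". For a set of tiles $x$, let $x[U]$ consist of those centered in $U$. Two sets of tiles "agree on $U$" if $x[U]=x'[U]$. Congruence always refers to $G$.

A "substitution" consists of a linear similarity $Q$ of ratio $\lambda>1$ and a decomposition $\phi(t_a)$ of each $Qt_a$ into tiles, such that $\phi(gt_a)=QgQ^{-1}\phi(t_a)$ is well defined. A finite patch is "admissible" if it is congruent to a subset of some $\phi^n(t_a)$.

**Definition 1.** The substitution tiling space $X$ of $\phi$ is the set of tilings of $\mathbb R^d$ whose finite patches are all admissible. Two tilings are close if they agree on a large ball $B_r$ after a small motion. We always assume:

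i) up to congruence there are finitely many admissible patches of any bounded diameter;

ii) for some $n$, every $\phi^n(t_a)$ contains tiles of all types;

iii) $\phi$ is one-to-one on $X$.

Condition iii) holds for nonperiodic tilings in dimension one [Mos], for those with finitely many orientations [So], and for those with a dense translation orbit [HRS, Theorem 2].

As input to an algorithm, a substitution is specified by $Q$, the groups $H_a$, and the type and a frame of each tile of each $\phi(t_a)$, all with real algebraic entries. These data determine the shapes of the tiles, which may be fractal. The algorithm is not asked to verify i)–iii). Two spaces to be compared have the same $d$ and the same $G$.

**Definition 2.** When $G=G_E$, the space $X$ is "isotropic" if, for some $x\in X$, the rotational parts of the motions carrying one tile of $x$ to another have no common invariant subspace other than $0$ and $\mathbb R^d$. When $G$ is the translation group, $X$ is "isotropic" if no power $Q^n$, $n\ge1$, has such an invariant subspace.

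The first condition says that the relative orientation group (see [RS]) is irreducible. In the plane it asks only for two copies of a tile that differ by a rotation through an angle other than $0$ or $\pi$. So it holds for the Penrose, chair and pinwheel tilings. The second condition holds in the plane when $Q$ rotates by an irrational multiple of $\pi$. In dimension one every space is isotropic.

The main result is the following.

**Theorem 1.** There is an algorithm which, given two substitution tiling spaces of which one is isotropic, decides whether they are homeomorphic.

**Corollary 1.** The following are decidable:

a) homeomorphism of the tiling spaces of two primitive aperiodic symbolic substitutions, and flow equivalence of their subshifts;

b) homeomorphism of two connected one-dimensional expanding attractors, given by Williams presentations.

The classification of these one-dimensional spaces goes back to Williams [W]. Barge and Diamond [BD] found a complete invariant in the orientable case. It is an equivalence class of substitutions, defined by the existence of an infinite commuting diagram, and it comes with no test for equality. In practice spaces are told apart by computable invariants such as cohomology [AP] and augmented dimension groups [CE]. New ones were added in 2026 by Gähler [G] and by Gähler, Liu and Sadun [GLS]. We know of no earlier decision procedure, even for $d=1$.

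Theorem 1 rests on a rigidity statement.

**Definition 3.** Let $A$ be a linear similarity. A "code with linear part $A$" is a map $\psi:X\to Y$ such that
$$\psi(gx)=AgA^{-1}\psi(x)\qquad (g\in G),\tag{1}$$
and such that, for some $r$, the patch $x[B_r]$ determines $\psi(x)[B_1]$.

Codes are continuous. Two spaces are called mutually locally derivable if they are related by mutually inverse codes with $A=I$.

**Theorem 2.** If $X$ is isotropic and homeomorphic to the substitution tiling space $Y$, then there is a bijective code $X\to Y$ whose inverse is a code.

For the translation group, rigidity of this kind is due to Barge and Swanson [BS] when $d=1$, and to Kwapisz [K] in general, with a linear map in place of the similarity. What is new in Theorem 2 is the case of rotations. Our proof also gives a computable bound on the radius of the code, which the algorithm needs.

As an example, take the $(1,2)$- and $(3,4)$-pinwheel spaces. Holton, Radin and Sadun [HRS] showed that they are not conjugate, because their relative orientation groups are different subgroups of $SO(2)$. They noted that the homeomorphism invariant of [ORS] does not separate them. Conjugating by a similarity does not change a subgroup of $SO(2)$, so Theorem 2 gives:

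**Corollary 2.** The $(1,2)$-pinwheel and $(3,4)$-pinwheel spaces are not homeomorphic.

The last result needs no isotropy.

**Theorem 3.** There are algorithms which, given substitution tiling spaces $X$ and $Y$ in any dimension, decide whether the actions of $G$ on them are topologically conjugate, and whether $Y$ is a topological factor of $X$. The spaces are conjugate exactly when they are mutually locally derivable.

For minimal substitution subshifts over $\mathbb Z$, conjugacy and factoring were proved decidable by Durand and Leroy [DL]. Over $\mathbb Z^d$, Cabezas and Leroy [CL] treated pairs of constant-shape substitutions with the same structure. In Theorem 3 there is no lattice, the two expansions need not be equal, and tiles may occur in infinitely many orientations.

The key idea is taken from [HRS]. There a conjugacy $\psi$ is replaced by
$$\phi_2^{-k(n)}\circ\psi\circ\phi_1^n,\qquad k(n)=\lfloor n\log\lambda_1/\log\lambda_2\rfloor,$$
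and a limit of these maps is shown to be a sliding block code. We use this renormalization twice. In Section II it turns a homeomorphism into a code of known radius. In Section III it acts on the set of all candidate codes of that radius, and tells us when finitely many checks have sufficed. Salo and Törmä [ST] used a related renormalization for block maps between subshifts.

## II. Proof of Theorem 2, and some effective bounds

The input bounds the size of the tiles. After rescaling both systems by one rational factor, we may assume that all prototiles lie in $B_1$. Then every point is at distance less than 1 from the center of some tile.

We use two standard facts (see [Sa], [HRS]).

(F1) $X$ is compact and metrizable, and $\phi$ is a homeomorphism of $X$. Every admissible patch has congruent copies, relatively densely placed, in every tiling of $X$. In particular all orbits are dense, and codes are onto.

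(F2) If $\epsilon\ne e$ is small enough, then $x$ and $\epsilon x$ never share a tile centered in $B_2$. For $x,x'$ close enough there is a unique small $\epsilon(x,x')\in G$ such that $x$ and $\epsilon(x,x')x'$ agree on $B_2$, and it depends continuously on $(x,x')$. The tilings containing a given tile form a totally disconnected set.

By (F2), if $x$ and $x'$ lie in a small connected set, then $x=\epsilon(x,x')x'$. So the path components of $X$ are the orbits.

We also record two elementary observations.

(F3) If two sets of tiles agree on $B_{r+2}(p)$, their images under $\phi^n$ agree on $Q^nB_r(p)$. Indeed, if $t$ has center $c$, the tiles of $\phi^n(t)$ are centered within $\lambda^n+1\le2\lambda^n$ of $Q^nc$.

(F4) If $x,x'$ are tilings and $x[B_{r+2}]\subset x'$, then they agree on $B_r$. Indeed, a tile of $x'[B_r]$ overlaps some tile of $x[B_{r+2}]$, and so equals it.

Let $\mathcal P_r(X)$ be the set of patches $x[B_r]$, where $x\in X$ has $e$ as a frame.

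**Lemma 1.** For algebraic $r>0$ the finite set $\mathcal P_r(X)$ is computable.

Proof. Define the width of a patch as the diameter of its set of centers, and let $w\ge2(\lambda+1)/(\lambda-1)$. The parents of a patch of width at most $w$ form a patch of width at most $(w+2\lambda+2)/\lambda\le w$. Start with the prototiles, and repeatedly substitute and collect subpatches of width at most $w$, until no new congruence class appears. This stops by i), and it yields all admissible patches of width at most $w$.

We can therefore list the admissible patches that have $e$ as a frame and all centers in $B_{r+2}$. By (F1), those that are maximal under inclusion have the form $x[B_{r+2}]$. By (F4), their restrictions to $B_r$ exhaust $\mathcal P_r(X)$. ∎

**Notation.** A sentence is "local" if it quantifies over finitely many real numbers and tilings, and imposes polynomial equations and inequalities, with algebraic coefficients, on these numbers and on the frames of tiles of given types in a ball of known radius.

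The patches $x[B_r]$, $x\in X$, are exactly the patches $(gP)[B_r]$ with $P\in\mathcal P_{r+1}(X)$, $g\in G$ and $|g(0)|<1$. So Lemma 1 converts a local sentence into a first-order sentence about the ordered field $\mathbb R$. Such sentences are decidable by Tarski's theorem [T]. Thus *local sentences are decidable*.

**Lemma 2.** One can compute $\rho$ with the following property. If $x,x'\in X$, and $\phi^nx$ and $\phi^nx'$ agree on $Q^nB_{r+\rho}(p)$, then $x$ and $x'$ agree on $B_r(p)$.

Proof. For an integer $D$ consider the local sentence: whenever $t_a\in x$ and $\phi x,\phi x'$ agree on $B_D$, we have $t_a\in x'$.

Suppose it fails for every $D$, with witnesses $x_D,x'_D$. Along a subsequence both converge, and by iii) the limits are equal. So there are $\epsilon_D\to e$ such that $x'_D$ and $\epsilon_Dx_D$ agree on growing balls. Then $\phi x_D$ and $Q\epsilon_DQ^{-1}\phi x_D$ agree on growing balls. By (F2), $\epsilon_D=e$ eventually, which contradicts the choice of the witnesses.

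Hence a search finds a $D$ for which the sentence holds. By equivariance, agreement of $\phi x$ and $\phi x'$ on $B_{\lambda r+D}(Qp)$ implies agreement of $x$ and $x'$ on $B_r(p)$. Iterating, as in [HRS, Lemma 9], we may take $\rho=D/(\lambda-1)$. ∎

**Lemma 3.** The tilings with trivial stabilizer in $G$ form a residual subset of $X$.

Proof. Let $M_0$ bound the number of frames that a tiling can have centered in $B_2$. Let $F$ be a finite set of symmetries of $x$. By iii), the motions $Q^{-n}gQ^n$, $g\in F$, are symmetries of $\phi^{-n}x$, and for large $n$ they move the origin by less than 1. They carry a frame centered in $B_1$ to $|F|$ distinct frames centered in $B_2$. So every stabilizer has order at most $M_0$, and in particular fixes a point.

Let $Z_r$ be the set of tilings with a nontrivial symmetry fixing a point of $\overline B_r$. It is closed, because nontrivial orthogonal maps of bounded order stay away from $I$. If it had interior, finitely many sets $gZ_r$ would cover $X$, so $X=Z_{r'}$ for some $r'$. Apply this to all translates of one tiling $x$. Every point of $\mathbb R^d$ would lie within $r'$ of the fixed set of a nontrivial symmetry of $x$. This is impossible, since these sets are finitely many proper affine subspaces. ∎

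From now on $X$ and $Y$ have substitutions $\phi_1$ and $\phi_2$, with expansions $Q_i=\lambda_iO_i$, where $O_i$ is orthogonal. We take one $\rho$ that works for both. The next lemma extracts from a homeomorphism a map of $\mathbb R^d$ that respects repetitions of patches.

**Lemma 4.** Let $h:X\to Y$ be a homeomorphism. There are $x\in X$, $y\in Y$, continuous maps $f,f':\mathbb R^d\to\mathbb R^d$ and a constant $C$ such that:

a) $|f(v)-f(w)|\le C|v-w|+C$ and $|f'(f(v))-v|\le C$ for all $v,w$;

b) if $\gamma\in G$, and $x$ and $\gamma x$ agree on $B_{r+C}(p)$, then there is $\gamma'\in G$ such that $y$ and $\gamma'y$ agree on $f(B_r(p))$, and
$$|\gamma'^{-1}f(v)-f(\gamma^{-1}v)|\le C\qquad(v\in B_r(p));$$

c) the same holds with the roles of $(x,f)$ and $(y,f')$ exchanged.

If $h$ is a conjugacy we may take $f=f'=\mathrm{id}$. If $h$ is only a factor map, b) holds with $f=\mathrm{id}$.

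Proof. By Lemma 3, choose $x$ so that $x$ and $y=h(x)$ have trivial stabilizers. As $h$ permutes path components, the formula
$$h(g^{-1}x)=\kappa(g)^{-1}y$$
defines a bijection $\kappa:G\to G$. A short path in an orbit is mapped by $h$ to a small connected set. So by (F2), $\kappa$ is uniformly continuous for a left invariant Riemannian metric on $G$, and the same is true of $\kappa^{-1}$. Both maps are therefore Lipschitz up to an additive constant.

The projection $g\mapsto g(0)$ is a quasi-isometry from $G$ to $\mathbb R^d$. Hence $f(v)=\kappa(\tau_v)(0)$ and $f'(v)=\kappa^{-1}(\tau_v)(0)$ satisfy a), and
$$\sup_{g\in G}|\kappa(g)(0)-f(g(0))|<\infty.\tag{2}$$

For b), let $v\in B_r(p)$. The tilings $\tau_v^{-1}x$ and $(\gamma^{-1}\tau_v)^{-1}x$ agree on $B_C$, so their images under $h$ are close if $C$ is large. Let $\epsilon(v)$ be the small motion that (F2) assigns to these images, and put
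$$\gamma'(v)=\kappa(\tau_v)\,\epsilon(v)\,\kappa(\gamma^{-1}\tau_v)^{-1}.$$
Then $y$ and $\gamma'(v)y$ agree on $B_2(f(v))$. In particular $\gamma'(v)$ carries a tile of $y$ to a tile of $y$, so it takes countably many values. It is continuous in $v$, hence a constant $\gamma'$. Finally $\gamma'^{-1}f(v)=\kappa(\gamma^{-1}\tau_v)\epsilon(v)^{-1}(0)$, and (2) gives the estimate.

Part c) follows by symmetry. If $h$ is equivariant, use any $x$ and $\kappa=\mathrm{id}$. ∎

**Notation.** Let $x\in X$, $y\in Y$, and let $A$ be an invertible linear map. The triple $(x,y,A)$ is "matched" if the following holds. Whenever $\gamma\in G$, $r>0$, and $x$ and $\gamma x$ agree on $B_{r+4}(p)$, we have $A\gamma A^{-1}\in G$, and the tilings $y$ and $A\gamma A^{-1}y$ agree on $B_s(Ap)$ for every $s\ge1$ with $B_{s+\rho}\subset AB_r$. The triple is "matched both ways" if $(y,x,A^{-1})$ is also matched.

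The unknown constant $C$ does not appear in this definition. Renormalization removes it.

**Proposition 1.** If $X$ and $Y$ are homeomorphic, there is an invertible linear map $A$ such that each map $Q_2^{-l}AQ_1^j$, with $j,l\in\mathbb Z$, belongs to a triple matched both ways. If they are conjugate, $I$ belongs to a triple matched both ways. If $Y$ is a factor of $X$, then $I$ belongs to a matched triple.

Proof. Take $x,y,f,f'$ from Lemma 4.

Step 1. We find points $p_i$ and integers $n_i,k_i\to\infty$ such that
$$Q_2^{-k_i}\bigl(f(p_i+Q_1^{n_i}v)-f(p_i)\bigr)\to Av\tag{3}$$
locally uniformly, with $A$ invertible.

For a homeomorphism we use a device familiar from the study of quasi-isometries. By a), the maps $v\mapsto f(Lv)/L$ converge locally uniformly, along some sequence $L\to\infty$, to a bi-Lipschitz map. By Rademacher's theorem this map has a derivative $A_0$ at some point, and $A_0$ is invertible. A diagonal choice gives $p_i$ and $L_i\to\infty$ with
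$$\bigl(f(p_i+L_iv)-f(p_i)\bigr)/L_i\to A_0v$$
locally uniformly. Choose $n_i,k_i$ so that $\lambda_1^{n_i}$ and $\lambda_2^{k_i}$ are within bounded factors of $L_i$. Along a subsequence $Q_2^{-k_i}A_0Q_1^{n_i}$ converges to an invertible $A$, and (3) holds. Replacing $(n_i,k_i)$ by $(n_i+j,k_i+l)$ replaces $A$ by $Q_2^{-l}AQ_1^j$.

If $f=\mathrm{id}$, take $p_i=0$. The triples $(\lambda_1^n\lambda_2^{-k(n)},O_1^n,O_2^{k(n)})$ lie in $[1,\lambda_2]\times O(d)\times O(d)$, so they converge along a subsequence. Differences of widely spaced pairs $(n,k(n))$ in this subsequence give (3) with $A=I$.

Step 2. Along a further subsequence,
$$\phi_1^{-n_i}(x-p_i)\to x_*,\qquad \phi_2^{-k_i}(y-f(p_i))\to y_*.$$
Correct these tilings by motions tending to $e$, to get $x_i$ and $y_i$ that agree exactly with $x_*$ and $y_*$ on growing balls. Then
$$x=g_i\phi_1^{n_i}(x_i),\qquad y=g'_i\phi_2^{k_i}(y_i)$$
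with $g_i,g'_i\in G$, where the similarities $S_i=g_iQ_1^{n_i}$ and $S'_i=g'_iQ_2^{k_i}$ differ from $\tau_{p_i}Q_1^{n_i}$ and $\tau_{f(p_i)}Q_2^{k_i}$ by right factors tending to $e$. So $f_i=S_i'^{-1}fS_i$ converges to $A$ locally uniformly.

Step 3. We show that $(x_*,y_*,A)$ is matched. Suppose $x_*$ and $\gamma x_*$ agree on $B_{r+4}(p)$. For large $i$ so do $x_i$ and $\gamma x_i$. Since $S_i\gamma S_i^{-1}x=g_i\phi_1^{n_i}(\gamma x_i)$, (F3) shows that $x$ and $S_i\gamma S_i^{-1}x$ agree on $S_iB_{r+2}(p)$.

For large $i$ we may then apply b) to the ball $S_iB_{r+1}(p)$. Write the resulting motion as $S'_i\beta_iS_i'^{-1}$, with $\beta_i\in G$. The estimate in b) becomes
$$|\beta_i^{-1}f_i(v)-f_i(\gamma^{-1}v)|\le C\lambda_2^{-k_i}\qquad(v\in B_{r+1}(p)).$$
Hence $\beta_i\to A\gamma A^{-1}$, and this limit lies in $G$.

The other conclusion of b) says that $\phi_2^{k_i}(y_i)$ and $\phi_2^{k_i}(\beta_iy_i)$ agree on $Q_2^{k_i}f_i(B_{r+1}(p))$. Since $f_i$ is continuous and close to $A$, Brouwer's theorem gives $f_i(B_{r+1}(p))\supset AB_r(p)$. If $B_{s+\rho}\subset AB_r$, Lemma 2 now shows that $y_i$ and $\beta_iy_i$ agree on $B_s(Ap)$. For large $i$ the same is true of $y_*$ and $\beta_iy_*$.

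As $s\ge1$, the motion $\beta_i$ carries one tile of $y_*$ to another, both in a fixed bounded region. There are finitely many such motions, so $\beta_i=A\gamma A^{-1}$ eventually. Thus the triple is matched.

Step 4. If $h$ is invertible, a) and c) give $S_i^{-1}f'S'_i\to A^{-1}$ locally uniformly. Step 3, applied to $f'$, shows that $(y_*,x_*,A^{-1})$ is matched. ∎

**Lemma 5.** If $X$ is isotropic, the map $A$ of Proposition 1 is a similarity.

Proof. If $\alpha$ and $A\alpha A^{-1}$ are both orthogonal, then $\alpha$ commutes with $A^{T}A$ and preserves its eigenspaces. So it suffices to find an irreducible family of such $\alpha$.

Let $G=G_E$, and let $(x_*,y_*,A)$ be matched. Finitely many of the rotations in Definition 2 span the same space of matrices as all of them, and these are realized within one finite patch. By (F1), the condition of Definition 2 therefore holds for every tiling, in particular for $\phi_1^{-n}x_*$. If $\gamma$ carries a tile of $\phi_1^{-n}x_*$ to another tile $t$ of it, then $x_*$ and $Q_1^n\gamma Q_1^{-n}x_*$ both contain $\phi_1^n(t)$. Fix $n$ so large that this forces agreement on a ball of radius 5. The rotational parts of the motions $Q_1^n\gamma Q_1^{-n}$ form the required family.

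Let $G$ be the translation group. The maps $A_j=Q_2^{-k(j)}AQ_1^j$ and their inverses are bounded, so there is $r$ with $B_{1+\rho}\subset A_jB_r$ for all $j$. By (F1) and (F4) there is a basis $v_1,\dots,v_d$ of $\mathbb R^d$ such that, for each $i$, every $x\in X$ agrees with $x+v_i$ on some ball of radius $r+4$. Since $A_j$ belongs to a matched triple, $A_jv_i$ is the displacement between two tiles of a tiling in $Y$. These displacements are bounded, so by i) the $A_j$ take finitely many values.

A coincidence $A_j=A_{j'}$ gives $AQ_1^nA^{-1}=Q_2^k$ with $n\ge1$. Comparing determinants, $AO_1^nA^{-1}$ is orthogonal. The single map $O_1^n$ is the required family. ∎

**Lemma 6.** Let $(x_*,y_*,A)$ be matched, with $A$ a similarity of ratio $a$. There is a code $\psi$ with linear part $A$ and $\psi(x_*)=y_*$ such that, for all $s\ge1$,
$$x[B_{(s+\rho)/a+4}]\ \hbox{ determines }\ \psi(x)[B_s].\tag{4}$$

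Proof. Put $r=(s+\rho)/a$. By (F1) and (F4), each $x\in X$ agrees on $B_{r+4}$ with some $gx_*$. Define $\psi(x)[B_s]=(AgA^{-1}y_*)[B_s]$.

If $g'$ is another choice, then $x_*$ and $g^{-1}g'x_*$ agree on $B_{r+4}(g^{-1}(0))$. Since the triple is matched, $AgA^{-1}y_*$ and $Ag'A^{-1}y_*$ agree on $B_s$. So the definition is independent of $g$, and it is consistent as $s$ grows. It gives a tiling $\psi(x)\in Y$, and (1) and (4) hold by construction. ∎

**Proof of Theorem 2.** By Proposition 1 and Lemma 5, some similarity belongs to a triple matched both ways. Lemma 6 gives codes in both directions. They are mutually inverse on dense orbits, hence everywhere. ∎

## III. Proofs of Theorems 1 and 3

A bound on the radius does not yet give an algorithm. A candidate code has real parameters, namely its linear part and the positions of the tiles it writes. Moreover, to know that it maps into $Y$ one must check patches of every size. We deal with both difficulties here.

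Put $R=\lambda_2+\rho+4$. Using Lemma 1, compute a bound $M$ for the number of tiles in $y[B_{\lambda_2}]$, $y\in Y$.

**Definition 4.** A "rule" $\theta$ consists of a linear similarity $A$ of ratio $a\in[1,\lambda_2]$ and, for each $P\in\mathcal P_R(X)$, a nonempty list $\theta(P)$ of at most $M$ tiles of the second system. These tiles are centered in $B_{\lambda_2}$, and are specified by their types and by frames $u_{P,j}$. For $x\in X$ we set
$$\psi_\theta(x)=\bigcup_{g\ {\rm a\ frame\ of}\ x}AgA^{-1}\,\theta\bigl((g^{-1}x)[B_R]\bigr).\tag{5}$$

The set of tiles $\psi_\theta(x)$ need not be a tiling. But $\psi_\theta$ satisfies (1), and
$$x[B_{s/a+\lambda_2+R}]\ \hbox{ determines }\ \psi_\theta(x)[B_s].\tag{6}$$
A rule is described by a known number of finite choices and real parameters, so local sentences may quantify over rules.

Let $\Theta_N$ be the set of rules such that each $\psi_\theta(x)$ agrees on $B_N$ with some tiling of $Y$. This is a local condition. By (1), it is equivalent to the same condition on every ball of radius $N$. The sets $\Theta_N$ decrease, and their intersection $\Theta_\infty$ consists of the rules with $\psi_\theta(X)\subset Y$.

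**Lemma 7.** Let $\psi:X\to Y$ be a code whose linear part $A$ has ratio in $[1,\lambda_2]$, and suppose that $x[B_R]$ determines $\psi(x)[B_{\lambda_2}]$. Then $\psi=\psi_\theta$ for some $\theta\in\Theta_\infty$ with linear part $A$.

Proof. Put $\theta(x[B_R])=\psi(x)[B_{\lambda_2}]$ whenever $e$ is a frame of $x$. The term of (5) indexed by $g$ is then $\psi(x)[B_{\lambda_2}(Ag(0))]$, and these balls cover $\mathbb R^d$. ∎

**Lemma 8.** $\Theta_N=\Theta_\infty$ for all large $N$.

Proof. Call two frames $g,g'$ of a tiling $x\in X$ adjacent if their centers are less than 2 apart, allowing $g=g'$. The resulting graph is connected. To an adjacent pair associate
$$P=(g^{-1}x)[B_R],\qquad \gamma=g^{-1}g',\qquad P'=(g'^{-1}x)[B_R].$$
By i), only finitely many triples $(P,\gamma,P')$ occur. The tiles of $\psi_\theta(x)$ have frames $U(g,j)=AgA^{-1}u_{P,j}$, and
$$U(g,j)^{-1}U(g',j')=u_{P,j}^{-1}\,A\gamma A^{-1}\,u_{P',j'}.\tag{7}$$
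Define the "signature" of $\theta$ to be the list of tile types in each $\theta(P)$, together with the motions (7) for all $(P,\gamma,P',j,j')$.

If $\theta\in\Theta_{3\lambda_2}$, each motion (7) is the relative position of two frames, at bounded distance, in a tiling of $Y$. By i), only finitely many signatures occur in $\Theta_{3\lambda_2}$.

If $\theta$ and $\tilde\theta$ have the same signature, then $\tilde U(g,j)U(g,j)^{-1}$ is unchanged on passing to an adjacent frame or another index $j$. It is therefore constant, and $\psi_{\tilde\theta}(x)$ is congruent to $\psi_\theta(x)$ for every $x$. So the two rules belong to the same sets $\Theta_N$. For $N\ge3\lambda_2$ these sets thus form a decreasing sequence of unions of classes of one finite partition. ∎

Lemma 8 does not say how large $N$ must be. To find out we renormalize again. Fix $m$ with $\lambda_1^m\ge R+\lambda_2$, and let $k_0=k(m)+1$. Say that a rule $\theta'$, with linear part $A'$, is a "successor" of $\theta$ if for some $1\le k\le k_0$
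$$AQ_1^m=Q_2^kA'\qquad\hbox{and}\qquad \psi_\theta\circ\phi_1^m=\phi_2^k\circ\psi_{\theta'}.\tag{8}$$
Here $\phi_2$ acts on arbitrary sets of tiles. Given the first equation, the two sides of the second satisfy (1) with the same linear part. So it is enough to compare them on $B_1$, for all $x\in X$. Being a successor is thus a local condition.

**Lemma 9.** Every $\theta\in\Theta_\infty$ has a successor in $\Theta_\infty$.

Proof. Choose $k$ with $a\lambda_1^m\lambda_2^{-k}\in[1,\lambda_2)$. Then $1\le k\le k_0$. The map $\psi'=\phi_2^{-k}\circ\psi_\theta\circ\phi_1^m$ satisfies (1) with linear part $Q_2^{-k}AQ_1^m$.

Suppose $x$ and $x'$ agree on $B_R$. By (F3) and (6), their images under $\psi_\theta\circ\phi_1^m$ agree on the ball about the origin of radius
$$a\bigl(\lambda_1^m(R-2)-\lambda_2-R\bigr)\ \ge\ a\lambda_1^m(R-3)\ \ge\ \lambda_2^k(\lambda_2+\rho).$$
By Lemma 2, $\psi'(x)$ and $\psi'(x')$ agree on $B_{\lambda_2}$. Now apply Lemma 7 to $\psi'$. ∎

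**Proposition 2.** One can compute an $N$ with $\Theta_N=\Theta_\infty$.

Proof. For each integer $N\ge(2\lambda_2+1)/(\lambda_2-1)$ in turn, decide the local sentence
$$\hbox{every rule in }\Theta_N\hbox{ has a successor in }\Theta_N.\tag{9}$$
By Lemmas 8 and 9 we eventually reach an $N$ for which it is true.

We claim that then $\Theta_N\subset\Theta_L$ for every integer $L\ge N$. This is trivial for $L=N$, so assume it for some $L$. Let $\theta\in\Theta_N$, with successor $\theta'\in\Theta_N\subset\Theta_L$. Any $x\in X$ can be written as $\phi_1^m(x')$, and $\psi_{\theta'}(x')$ agrees on $B_L$ with some $y\in Y$. By (8) and (F3), $\psi_\theta(x)$ agrees with $\phi_2^k(y)$ on the ball about the origin of radius $\lambda_2^k(L-2)\ge L+1$. Hence $\theta\in\Theta_{L+1}$. ∎

**Proof of Theorems 1 and 3.** By Proposition 2, membership in $\Theta_\infty$ is a local condition that we can write down. Put $R'=\lambda_2(1+\rho)+4$. Call $\theta\in\Theta_\infty$ "reversible" if $x$ and $x'$ agree on $B_1$ whenever $\psi_\theta(x)$ and $\psi_\theta(x')$ agree on $B_{R'}$. This condition is also local. If it holds, then $\psi_\theta$ is one-to-one by (1) and onto by (F1). It is then a homeomorphism, and its inverse is a code.

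Suppose $X$ is isotropic and homeomorphic to $Y$. By Proposition 1 and Lemma 5 there is a triple matched both ways whose linear map is a similarity $A$. Replacing $A$ by a suitable $Q_2^{-l}A$, we may assume that its ratio lies in $[1,\lambda_2]$. By (4) with $s=\lambda_2$, and Lemma 7, the code of Lemma 6 is $\psi_\theta$ for some $\theta\in\Theta_\infty$. By (4) for the inverse code, with $s=1$, this rule is reversible.

So $X$ and $Y$ are homeomorphic if and only if a reversible rule exists. This is a local sentence, which proves Theorem 1. If we are not told which space is isotropic, we run the test in both directions.

By the other two parts of Proposition 1, the same argument applies with $A=I$ and without isotropy. The spaces are conjugate if and only if there is a reversible rule with linear part $I$, and they are then mutually locally derivable. The space $Y$ is a factor of $X$ if and only if $\Theta_\infty$ contains a rule with linear part $I$. Both sentences are local. ∎

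**Proof of Corollary 1.** a) Give the letters the lengths prescribed by a Perron eigenvector, which can be taken algebraic. The suspension of the subshift becomes a substitution tiling space with $Q=\lambda>0$, and iii) holds by [Mos]. So Theorem 1 applies. A flow equivalence is a homeomorphism that preserves the direction of orbits. For such a map the function $f$ of Lemma 4 is increasing, so $A>0$. Conversely, a reversible rule with $A>0$ gives a flow equivalence. We therefore add the condition $A>0$ to the final test.

b) A Williams presentation is an expanding, flattening immersion of a compact branched 1-manifold into itself, taking vertices to vertices, with primitive transition matrix. The attractor $\Lambda$ is its inverse limit [W]. Let $\tilde\Lambda$ be the space of pairs consisting of a point of $\Lambda$ and a direction along its leaf. Two attractors are homeomorphic if and only if these double covers are homeomorphic by a map that commutes with reversal of direction.

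Now let $G$ be the full isometry group of the line, with reflection $\iota(v)=-v$. Take the edges, with Perron lengths and trivial $H_a$, as prototiles. The immersion defines a substitution, in which an edge crossed backwards is a reflected tile. Reading off the edge path of a leaf at every level gives the usual identification of $\tilde\Lambda$ with $\varprojlim(X,\phi)$ (compare [AP], [BD]). Reversal corresponds to $\iota$.

The square of the substitution, acting on oriented edges, is either primitive or splits into two primitive substitutions. Whether the tilings are periodic is decidable [P]. If they are, $\Lambda$ is the classical $\lambda$-adic solenoid, which is classified by the set of primes dividing $\lambda$ [Mc]. If they are not, $\phi$ is one-to-one [Mos] and $\tilde\Lambda=X$. Attractors of different kinds are not homeomorphic, because a solenoid is homogeneous and a nonperiodic substitution tiling space is not [BD].

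It remains to decide, in the nonperiodic case, whether some homeomorphism $h:X\to Y$ commutes with $\iota$. Connectedness of $G$ was used only in Lemma 4, to construct $\kappa$ and to obtain a) and (2). Here $h$ maps translation orbits to translation orbits, so that argument applies to $\kappa$ on the translations. The relation $\kappa(g\iota)=\kappa(g)\iota$ extends $\kappa$ to $G$ and gives (2). Every invertible linear map of the line is a similarity commuting with $\iota$, so Lemma 5 is not needed, and every code commutes with $\iota$. Hence $h$ exists if and only if a reversible rule exists. ∎

## IV. Conclusions

A homeomorphism between substitution tiling spaces may be very irregular, but after renormalization only a linear map and a local rule remain. The radius of the rule depends only on the two substitutions and on the norms of the linear map and its inverse. Renormalization also maps the valid rules of that radius to one another, and this lets a finite computation recognize them. Together these facts settle the homeomorphism problem in dimension one and for isotropic spaces, and the conjugacy problem in all dimensions. We have not tried to make the algorithms efficient.

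We have not settled the homeomorphism problem for $d\ge2$ without isotropy. This case includes, for instance, the space of Penrose tilings under translations alone. Proposition 1 still applies, but the distortion $\|A\|\,\|A^{-1}\|$ can be arbitrarily large. On the product of a one-dimensional space with itself, the homeomorphism $\phi^n\times\mathrm{id}$ has distortion $\lambda^n$. What is missing is a bound on the *least* distortion.

**Open Problem.** Let $G$ be the translation group and $d\ge2$. Can one compute, from two substitutions, a number $K$ such that, if their tiling spaces are homeomorphic, some triple matched both ways has $\|A\|\,\|A^{-1}\|\le K$?
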